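# Population Coding by Globally Coupled Phase Oscillators: Information in the Whole Population

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much information about an external input is carried by the instantaneous phases of $N$ globally coupled noisy oscillators. The known theory of this model uses the one-body density and omits the correlations between oscillators. We include them and obtain the weak-noise Fisher information for any observed fraction of the population. For repulsive coupling, the whole population carries an information $\kappa/D+O(1)$ per oscillator, where $D$ is the noise intensity and $\kappa$ is explicit, although the one-body information stays bounded. Weak attractive coupling lowers the stationary information, which vanishes to leading order at the synchronization threshold. The dependence on the coupling is thus opposite to the one found from the one-body density. We also derive the transient increase of information after stimulus onset, including its shape, time and height.

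## 1. Introduction

Coupled oscillators are among the simplest models of rhythmically active neural circuits. Under global coupling they can fire asynchronously, as cortical neurons commonly do. For the phase model considered below, this state and its stabilization by noise were analyzed by Golomb *et al.* [1].

The accuracy of a population code is usually measured by the Fisher information [2]. Nakao [3] applied this measure to the asynchronous state. He obtained a formula for the noiseless stationary information and found that it grows with attractive coupling. He also observed numerically a large transient increase after stimulus onset, which he attributed to beats. His analysis treats the observed phases as independent samples of the one-body density. Two oscillators, however, have a correlation of order $1/N$, and this contributes at leading order once a finite fraction of the population is observed.

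Correlations are known to change the accuracy of population codes [4]. The closest earlier idea to ours is noise shaping, in which inhibition improves the signal-to-noise ratio of a population firing rate [5,6]. Fisher information has also been calculated for spike trains of recurrent networks [7], for complete trajectories of mean-field diffusions [8], and for partial trajectory records of a critical spin network [9]. These works concern records extended in time. Finite-size fluctuations of Kuramoto oscillators have been treated by kinetic and related methods [10,11]. To our knowledge, the information in a snapshot of the correlated population has not been determined for the model of ref. 3.

In this paper we determine it at weak noise. The main result is eq. (18), which contains Nakao's formula as the limit of a vanishing observed fraction. At the opposite limit it gives an information larger by a factor of order $1/D$. Equations (21), (22) and (24) extend the result to weak coupling of either sign and to the transient. All results are analytical.

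## 2. Globally coupled phase oscillators

The model of refs. 1 and 3 is

$$
d\varphi_i=\bigl[A+H\mathbf 1_{t>0}+\sin\varphi_i+G_N\bigr]dt+\sqrt{2D}\,dW_i,
\qquad G_N=\frac1N\sum_{j=1}^N g(\varphi_j).
\tag{1}
$$

Here $g(\varphi)=C\sin(\varphi+\alpha)$ with $0<\alpha<\pi$, and the $W_i$ are independent Wiener processes. We call $C>0$ attractive and $C<0$ repulsive. We calculate the information about the input $H$. For a tuning curve $H(\theta)$, multiplication by $(dH/d\theta)^2$ gives the information about $\theta$.

A prime denotes $\partial/\partial\varphi$. As $N\to\infty$, the one-body density obeys

$$
\partial_tP_t=-[(F_t+\sin\varphi)P_t]'+DP_t'',
\qquad F_t=A+H\mathbf 1_{t>0}+\langle g\rangle_t ,
\tag{2}
$$

where $\langle\cdot\rangle_t$ is the average over $P_t$. At time $-T$, the phases are drawn independently from the asynchronous stationary density at drive $A$. We take $N\to\infty$ first and then $T\to\infty$, so that the correlations are established before the input arrives. The noise is made small last.

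It is convenient to linearize eq. (2) on observables $u(\varphi)$, taken modulo constants. Define

$$
L_su=(F_s+\sin\varphi)u'+Du'',\qquad
\mathcal A_su=L_su+\langle u'\rangle_s\,g .
\tag{3}
$$

Let $u_s$ solve $\partial_su_s+\mathcal A_su_s=0$ backward from $u_t=u$, and put

$$
R_t(u)=\int_0^t\langle u_s'\rangle_s\,ds,\qquad
\Sigma_t(u)=\mathrm{Var}_{-T}(u_{-T})+2D\int_{-T}^t\langle u_s'^{\,2}\rangle_s\,ds .
\tag{4}
$$

Differentiating eq. (2) in $H$ and pairing it with $u_s$ shows that $R_t(u)=\partial_H\langle u\rangle_t$. We show in §4 that $\Sigma_t(u)$ is the variance of the limiting Gaussian fluctuation of $N^{-1/2}\sum_iu(\varphi_i)$. Stationary quantities are written without a time index.

## 3. Asynchronous stationary state

We assume $A>1$ and $2C\cos\alpha<A^2-1$. For a constant $F>1$, put $\omega=\sqrt{F^2-1}$ and $\rho=F-\omega$. Introduce the uniformly rotating phase $\psi$, with $\psi=0$ at $\varphi=-\pi/2$, by

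$$
\frac{d\psi}{d\varphi}=Z=\frac{\omega}{F+\sin\varphi}=\frac{F+\cos\psi}{\omega},
\qquad
ie^{i\varphi}=\frac{e^{i\psi}+\rho}{1+\rho e^{i\psi}} .
\tag{5}
$$

An overbar denotes the uniform average over $\psi$. We write $e_k=e^{ik\psi}$, $u=\sum\hat u_ke_k$ and $\|u\|^2=\sum_{k\ne0}|\hat u_k|^2$. Define

$$
\gamma=-\tfrac12C\rho\sin\alpha,\qquad
\Omega^2=\omega^2-C\rho\omega\cos\alpha,\qquad
\chi_k=\Omega^2-k^2\omega^2+2i\gamma k\omega .
\tag{6}
$$

Equation (5) gives $\bar g=-C\rho\cos\alpha$ and $\hat g_k=(-\rho)^{k-1}\chi_1$ for $k\ge1$.

At $D=0$ the stationary density is $Z/2\pi$. The self-consistency condition $F=A+\bar g$ is solved by $\rho^{-1}=A+\sqrt{A^2-1-2C\cos\alpha}$. Then

$$
\Omega^2=\omega\sqrt{A^2-1-2C\cos\alpha},\qquad
\frac{dF}{dA}=\frac{\omega^2}{\Omega^2},\qquad 0<\Omega^2<2\omega^2 .
\tag{7}
$$

The last inequality holds because $\Omega^2-\omega^2=\omega(F-A)$ and $F-A<F-1<\omega$.

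For $D>0$, the stationary density at given $F$ is proportional to

$$
\int_0^\infty\exp\Bigl\{-\int_0^z[F+\sin(\varphi+Dy)]\,dy\Bigr\}dz .
$$

This is smooth in $(\varphi,F,D)$ up to $D=0$. The implicit function theorem therefore continues the state to small $D$. From now on $F$ is the self-consistent value at the given $D$. Replacing it by the noiseless value changes the constants above by $O(D)$.

Expanding the constant-flux condition gives $P=(Z/2\pi)[1+DZ\partial_\psi Z/\omega+O(D^2)]$. At fixed $C$ we thus have $\mathcal A=\mathcal A_0+D\mathcal A_1+O(D^2)$, with

$$
\mathcal A_0u=\omega\partial_\psi u+g\,\frac{\overline{u\sin\psi}}{\omega},\qquad
\mathcal A_1u=u''+g\,\frac{\overline{u'Z\partial_\psi Z}}{\omega}.
\tag{8}
$$

### 3.1 Damped and neutral observables

Let $C<0$, so that $\gamma>0$. Define two real analytic functions

$$
U_1=\sum_{k\ne0}\hat U_ke_k,\qquad \hat U_k=\frac{\hat g_k}{2\chi_k},\qquad U_2=\omega\partial_\psi U_1 .
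\tag{9}
$$

Their first harmonics are $\cos\psi$ and $-\omega\sin\psi$. By construction, $(\omega^2\partial_\psi^2+2\gamma\omega\partial_\psi+\Omega^2)U_1=(g-\bar g)/2$. It follows that

$$
\mathcal A_0U_a=\sum_bM_{ab}U_b,\quad
M=\begin{pmatrix}0&1\\-\Omega^2&-2\gamma\end{pmatrix},
\qquad \mathcal A_0e_k=ik\omega e_k\quad(|k|\ge2).
\tag{10}
$$

Two observables are damped, and all the remaining modes are neutral. The neutral modes reflect the constants of motion of Watanabe and Strogatz [12].

Every observable has a unique expansion $u=c_1U_1+c_2U_2+\sum_{|k|\ge2}\sigma_ke_k$, in which

$$
\sigma_k(u)=\hat u_k-(c_1+ik\omega c_2)\hat U_k
=\hat u_k-[(1+k)\hat u_1+(1-k)\hat u_{-1}]\hat U_k .
\tag{11}
$$

The norm $\|u\|^2$ is equivalent to $|c|^2+|\sigma|^2$.

We need the first-order rates $\lambda_k=\sigma_k(\mathcal A_1e_k)$ of the neutral modes. For $k\ge2$, substitution of $\partial_\varphi=Z\partial_\psi$ gives the following.

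- The coefficient of $e_k$ in $e_k''$ is $-k^2\overline{Z^2}$, where $\overline{Z^2}=(F^2+\frac12)/\omega^2$.
- The coefficient of $e_1$ in $e_k''$ is $-3F/\omega^2$ for $k=2$, $-3/(2\omega^2)$ for $k=3$, and zero otherwise. The coefficient of $e_{-1}$ is zero.
- The factor $\overline{e_k'Z\partial_\psi Z}/\omega=k^2\overline{e_kZ^3}/(3\omega)$ is $F/\omega^4$ for $k=2$, $3/(8\omega^4)$ for $k=3$, and zero otherwise.
- Equation (11) gives $\sigma_k(g)=2(1-k^2)\omega^2\hat U_k$.

The two corrections cancel at $k=3$, which leaves $\lambda_k=-k^2\overline{Z^2}+3F\hat U_2\delta_{k,2}/\omega^2$. We define $\nu_{\pm k}=-k^2\overline{Z^2}/\mathrm{Re}\,\lambda_k$, that is,

$$
\nu_2^{-1}=1+\frac{3F\rho}{8F^2+4}\,\mathrm{Re}\frac{\chi_1}{\chi_2},\qquad \nu_k=1\quad(k\ge3).
\tag{12}
$$

Equation (7) implies $|\chi_1|\le|\chi_2|$, so $\nu_2$ is positive and finite.

For the damped observables, let $q_{ab}=\overline{U_a'U_b'}$, and let $S$ solve $MS+SM^{\mathsf T}=-q$:

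$$
S_{12}=-\frac{q_{11}}2,\qquad
S_{22}=\frac{q_{22}+\Omega^2q_{11}}{4\gamma},\qquad
S_{11}=\frac{S_{22}+\gamma q_{11}+q_{12}}{\Omega^2}.
\tag{13}
$$

The matrix $S$ is positive definite, because $q$ is positive definite and $M$ is stable.

### 3.2 Fluctuations at weak noise

We now show that, for fixed $C<0$ and sufficiently small $D$, the semigroup $e^{\tau\mathcal A}$ decays exponentially, and that $\Sigma(u)=2D\int_0^\infty\langle[(e^{\tau\mathcal A}u)']^2\rangle d\tau$ satisfies

$$
\begin{aligned}
\Sigma(u)&=[1+O(D)]\,\tilde\Sigma(u),\\
\tilde\Sigma(u)&=\sum_{|k|\ge2}\nu_k|\sigma_k|^2+2D\,c^{\mathsf T}Sc
+O\bigl(D|\sigma|^2+D|\sigma||c|+D^2|c|^2\bigr),
\end{aligned}
\tag{14}
$$

uniformly in $u$. Stabilization by noise was found in ref. 1. What we need here is the covariance, with uniform control of all harmonics.

We use the same symbol for a quadratic form and its symmetric bilinear form. For such a form $K$, write $\mathcal MK(u,w)=K(\mathcal Au,w)+K(u,\mathcal Aw)$, and define $\mathcal M_0,\mathcal M_1$ likewise from eq. (8). Call a form *smooth* if its Fourier coefficients decay faster than any power.

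If $E$ is smooth and $E(e_k,e_{-k})=0$ for all $|k|\ge2$, then $\mathcal M_0K=E$ has a smooth solution. Indeed, in the basis of eq. (10), each remaining entry is found by inverting $i(k+l)\omega$ with $k+l\ne0$, or $M+ik\omega$, or $X\mapsto MX+XM^{\mathsf T}$. These inverses are uniformly bounded.

Let $\Sigma^{(0)}(u)=\sum_{|k|\ge2}\nu_k|\sigma_k|^2$ and $K_0=\Sigma^{(0)}-\|\cdot\|^2$. The form $K_0$ is smooth by eqs. (11) and (12). Stationarity of $P$ gives the exact identity

$$
\mathcal M\,\mathrm{Var}(u,w)=-2D\langle u'w'\rangle
+\langle u'\rangle\mathrm{Cov}(g,w)+\langle w'\rangle\mathrm{Cov}(g,u).
$$

Hence $E=\mathcal M(\mathrm{Var}+K_0)+2D\langle u'w'\rangle$ is a smooth form, with an expansion $E_0+DE_1+O(D^2)$.

By eq. (10), $E_0=\mathcal M_0\Sigma^{(0)}=0$. Any form in the range of $\mathcal M_0$ vanishes on $(e_k,e_{-k})$, so the correction to $\mathrm{Var}$ does not contribute there, and

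$$
E_1(e_k,e_{-k})=2\nu_k\mathrm{Re}\,\lambda_k+2k^2\overline{Z^2}=0 .
$$

We can therefore solve $\mathcal M_0K_1=-E_1$. Set $\tilde\Sigma=\mathrm{Var}+K_0+DK_1$. Then

$$
\mathcal M\tilde\Sigma(u,w)=-2D\langle u'w'\rangle+O(D^2)\|u\|\|w\| .
\tag{15}
$$

Write $\tilde\Sigma=\Sigma^{(0)}+D\Sigma^{(1)}+O(D^2)$, where $\Sigma^{(1)}$ is a bounded form. Since $\Sigma^{(0)}(U_a,\cdot)=0$, the order-$D$ part of eq. (15) on the span of $U_1,U_2$ gives $\Sigma^{(1)}(U_a,U_b)=2S_{ab}$. This proves the second line of eq. (14). In particular, $\tilde\Sigma$ is comparable to $|\sigma|^2+D|c|^2$.

For $w_\tau=e^{\tau\mathcal A}u$, eq. (15) and the Poincaré inequality give

$$
\frac{d}{d\tau}\tilde\Sigma(w_\tau)=-2D[1+O(D)]\langle w_\tau'^{\,2}\rangle
\le-\mathrm{const}\cdot D\,\tilde\Sigma(w_\tau).
$$

This proves exponential decay. Integration over $\tau$ gives the first line of eq. (14).

### 3.3 Weak coupling of either sign

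Now keep $C/D$ fixed as $D\to0$, and put

$$
D_e=D\,\overline{Z^2},\qquad \Lambda=D_e+\gamma .
$$

In this case $\mathcal A_0=\omega\partial_\psi$ and $\mathcal A_1u=u''+(g/D)\overline{u'}$, so every harmonic is neutral at leading order. The diagonal element of $D\mathcal A_1$ is $-k^2D_e$ for $k\ge2$ and $-D_e-\frac i2C\rho e^{i\alpha}$ for $k=1$. The latter has real part $-\Lambda$, so $\Lambda=0$ is the synchronization threshold to leading order.

We assume that $\Lambda/D$ has a positive limit. The argument of §3.2 then applies with $\sigma_k=\hat u_k$ for all $k\neq0$ and no damped block. It gives exponential decay, eq. (15), and

$$
\Sigma(u)=[1+O(D)]\Bigl[\frac{2D_e}{\Lambda}|\hat u_1|^2+\sum_{|k|\ge2}|\hat u_k|^2\Bigr].
\tag{16}
$$

The factor $D_e/\Lambda$ is familiar from finite-size fluctuations of the Kuramoto order parameter [10].

## 4. Fisher information

Let $J_{N,m}(t)$ be the Fisher information about $H$ in the joint law of $\varphi_1(t),\dots,\varphi_m(t)$. For fixed $D>0$, $T$ and $t>0$, and for $m/N\to p\in(0,1]$, we show that

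$$
\frac{J_{N,m}(t)}m\longrightarrow
j_p(t)=\sup_u\frac{R_t(u)^2}{(1-p)\mathrm{Var}_t(u)+p\,\Sigma_t(u)} .
\tag{17}
$$

At $p=0$ the right-hand side is $\int(\partial_HP_t)^2/P_t\,d\varphi$, the quantity used in ref. 3.

We must show that no nonlinear decoder does better than a population average. The argument uses the standard change of measure for mean-field fluctuations [13]. Related limits of likelihood ratios, with the same mixture of covariances, appear in ref. 14. We also use propagation of chaos [15]: on a bounded time interval, the average of a smooth $f(\varphi_i(s))$ over all $N$ oscillators, or over the first $m$, differs from $\langle f\rangle_s$ by $O(N^{-1/2})$ in $L^2$.

By Girsanov's formula, the score of the complete trajectories is $\sqrt{N/2D}\,B_N$, where $B_N=N^{-1/2}\sum_i[W_i(t)-W_i(0)]$. The score of the snapshot is its conditional expectation. Thus

$$
J_{N,m}=\frac N{2D}\,\mathrm E\,Y_N^2,\qquad
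Y_N=\mathrm E[B_N\mid\varphi_1(t),\dots,\varphi_m(t)].
$$

Since $B_N$ has a fixed Gaussian law, the variables $Y_N^2$ are uniformly integrable.

*Population averages.* Let $X_N(u)=N^{-1/2}\sum_{i\le m}[u(\varphi_i(t))-\langle u\rangle_t]$. Let $u_s^\circ$ solve the backward equation with $L_s$ in place of $\mathcal A_s$, and put

$$
w_s=u_s-u^\circ_s,\qquad f_{i,s}=\mathbf 1_{i\le m}u_s^\circ+pw_s .
$$

The process $N^{-1/2}\sum_i[f_{i,s}(\varphi_i(s))-\langle f_{i,s}\rangle_s]$ ends at $X_N(u)$. By Itô's formula, its drift is

$$
\Gamma_N(s)\Bigl[\frac1N\sum_if_{i,s}'(\varphi_i)-p\langle u_s'\rangle_s\Bigr],
\qquad \Gamma_N=\sqrt N\,(G_N-\langle g\rangle_s).
$$

This tends to zero in $L^1$. The central limit theorem for the initial sum and the martingale term then gives a jointly Gaussian limit $(X(u),B)$.

Let $\mathcal Q$ denote the quadratic form in eq. (4), evaluated on an arbitrary time-dependent function. The variance of $X(u)$ is

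$$
p\mathcal Q(u^\circ+pw)+(1-p)\mathcal Q(pw)=p(1-p)\mathcal Q(u^\circ)+p^2\mathcal Q(u^\circ+w).
$$

Here $\mathcal Q(u^\circ)=\mathrm{Var}_t(u)$ and $\mathcal Q(u^\circ+w)=\Sigma_t(u)$. Also, $\mathrm{Cov}(X(u),B)=p\sqrt{2D}\,R_t(u)$. Gaussian regression on the family $X$, indexed by trigonometric polynomials, gives $\mathrm E[\mathrm E(B|X)^2]=2Dp\,j_p(t)$.

*General decoders.* It remains to show that $Y_N$ converges in law to $\mathrm E(B|X)$. Let $\mathbf P^\circ$ be the law of independent oscillators driven by $F_s$, and let $B_N^\circ(s)$ be the normalized sum of their Wiener processes. The true law has density

$$
\ell_N=\exp\Bigl\{\frac1{\sqrt{2D}}\int_{-T}^t\Gamma_N\,dB_N^\circ-\frac1{4D}\int_{-T}^t\Gamma_N^2\,ds\Bigr\}
$$

with respect to $\mathbf P^\circ$. Moreover, $B_N=B^\circ_N(t)-B_N^\circ(0)-(2D)^{-1/2}\int_0^t\Gamma_N\,ds$.

The relative entropy $\mathrm E\int\Gamma_N^2ds/4D$ is bounded in $N$, so $\ell_N$ is uniformly integrable under $\mathbf P^\circ$. Under that law $\log\ell_N$ is tight, and hence so is $Y_N$.

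Under $\mathbf P^\circ$, the mean square of $\Gamma_N(s)-\Gamma_N(s')$ is $O(|s-s'|)$ uniformly in $N$. Riemann sums therefore approximate $\ell_N$ and $B_N$ in probability, uniformly in $N$, by continuous functions of finitely many normalized sums of independent single-trajectory variables.

Split each such sum into its conditional mean given the snapshot and a remainder $\zeta_N$. The conditional mean has the form $X_N(u)$, with $u$ square integrable. Given the snapshot, the remainder is a sum of independent centered terms. Its conditional covariance tends to a constant by the law of large numbers, and the Lindeberg condition holds. Its Gaussian limit $\zeta$ is therefore independent of every limit of functions of the snapshot.

Along a subsequence we obtain $(Y,X,\zeta)$, with $\zeta$ independent of $(Y,X)$. The limits $\ell$ and $B$ are functions of $(X,\zeta)$ alone. Weighting by $\ell$ gives the limit under the true law, in which $Y$ and $B$ remain conditionally independent given $X$. The identity $\mathrm E(B_N|Y_N,X_N)=Y_N$ passes to the limit by uniform integrability. Hence $Y=\mathrm E(B|Y,X)=\mathrm E(B|X)$, which proves eq. (17).

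*Long times.* In both regimes of §3, exponential stability gives convergence of $\Sigma_t$ as $T\to\infty$, uniformly for $\|u\|\le1$. The denominator of eq. (17) stays coercive at fixed $D$, because

$$
\frac{d}{ds}\mathrm{Var}_s(u_s)=2D\langle u_s'^{\,2}\rangle_s-2\langle u_s'\rangle_s\mathrm{Cov}_s(g,u_s)
\le\mathrm{const}\cdot\langle u_s'^{\,2}\rangle_s .
$$

Thus eq. (17) persists for $T=\infty$, with $\Sigma_t(u)=\Sigma(u_0)+2D\int_0^t\langle u_s'^{\,2}\rangle_sds$.

The stationary information $j_p$ is the further limit $t\to\infty$ at $H=0$, in which $R(u)=\partial_A\langle u\rangle$. For a system adapted to the stimulus $\theta$, one replaces $A$ by $A+H(\theta)$.

## 5. Stationary information coding efficiency

For fixed $C<0$, we show that, uniformly in $0\le p\le1$,

$$
\boxed{\;j_p=[1+O(D)]\;x^{\mathsf T}\bigl[\,2pDS+(1-p)V_p\,\bigr]^{-1}x\;}
\tag{18}
$$

where

$$
x=\Bigl(-\frac1{2\Omega^2},\,0\Bigr)^{\!\mathsf T},\qquad
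V_p=\frac12\begin{pmatrix}1&0\\0&\omega^2\end{pmatrix}
+2\sum_{k\ge2}\frac{p\nu_k|\hat U_k|^2}{1-p+p\nu_k}\begin{pmatrix}1&0\\0&k^2\omega^2\end{pmatrix}.
$$

The response is obtained first. At fixed $\varphi$ we have $\partial_F\log Z=-\cos\psi/\omega^2$. Together with eq. (7), this gives

$$
R(u)=-\frac{\overline{u\cos\psi}}{\Omega^2}+O(D)\|u\|=c^{\mathsf T}x+O(D)\|u\| .
$$

By eq. (14), the denominator of eq. (17) may be replaced by $(1-p)\|u\|^2+p\tilde\Sigma(u)$, with a relative error $O(D)$. This form is comparable to $|\sigma|^2+\varepsilon|c|^2$, where $\varepsilon=1-p+D$. Consequently $\sqrt{j_p}$ is of order $\varepsilon^{-1/2}$, and the remainder in $R$ changes it by only $O(D\varepsilon^{-1/2})$.

It remains to minimize the denominator over $\sigma$ at fixed $c$. Put $b_k=(c_1+ik\omega c_2)\hat U_k$. Apart from the remainder in eq. (14), each harmonic $|k|\ge2$ contributes

$$
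(1-p)|\sigma_k+b_k|^2+p\nu_k|\sigma_k|^2
=(1-p+p\nu_k)|\sigma_k-\sigma_k^{\min}|^2+\frac{(1-p)p\nu_k}{1-p+p\nu_k}|b_k|^2 ,
$$

where $\sigma_k^{\min}=-(1-p)b_k/(1-p+p\nu_k)$. Adding the first harmonics and the term $2pD\,c^{\mathsf T}Sc$, we find the minimum $c^{\mathsf T}[2pDS+(1-p)V_p]c$.

Since $|\sigma^{\min}|=O(\varepsilon|c|)$, the remainder in eq. (14) shifts this minimum by $O(D\varepsilon|c|^2)$, which is again a relative error $O(D)$. Maximizing over $c$ proves eq. (18).

At $p=0$, eq. (18) becomes

$$
j_0=\frac1{2\Omega^4}+O(D).
\tag{19}
$$

By eq. (7), the leading term is Nakao's formula $\frac12(dF/dA)^2(F^2-1)^{-2}$. At $p=1$ we obtain instead

$$
j_1=\frac{\kappa}{D}+O(1),\qquad
\kappa=\frac{S_{22}}{8\Omega^4\,(S_{11}S_{22}-S_{12}^2)}>0 .
\tag{20}
$$

The leading term is attained by the population average of $c_1U_1+c_2U_2$ with $c=S^{-1}x$.

The two formulas lead to opposite conclusions. For $\alpha<\pi/2$, the case examined numerically in ref. 3, repulsion increases $\Omega$ and so lowers $j_0$. Yet any fixed repulsion makes $j_1$ diverge as $D\to0$, whereas uncoupled oscillators have $j_1=j_0=O(1)$. The input displaces the two damped observables by an amount of order one. The feedback erases their sampling fluctuations and leaves only the variance $O(D/N)$ supplied by the noise.

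This gain requires an almost complete readout. Equation (18) shows that $j_p$ is of order $1/(1-p+D)$, so the full $1/D$ scaling is reached only when the unobserved fraction is $O(D)$.

The divergence at the end of the asynchronous branch is also changed. For $C<0$ and $\alpha>\pi/2$, this end is reached as $\Omega\to0$. There eq. (19) grows as $\Omega^{-4}$, while eq. (13) gives

$$
\kappa\sim\frac{\gamma}{2\Omega^2\,\overline{(U_2'+2\gamma U_1')^2}} .
$$

In the coefficient $\kappa$, collective fluctuations thus cancel half of the exponent.

For weak coupling of either sign, we insert eq. (16) in eq. (17). Only the first harmonic responds at leading order, and $1-p+pD_e/\Lambda=(\Lambda-p\gamma)/\Lambda$. Hence

$$
j_p=\frac1{2\omega^4}\,\frac{D_e+\gamma}{D_e+(1-p)\gamma}+O(D).
\tag{21}
$$

The one-body information is insensitive to the coupling at this order. For every $p>0$, however, the leading term decreases with $C$ and vanishes at the synchronization threshold.

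Equation (21) also provides a check on eq. (20). For small $|C|$ we have $U_1\simeq\cos\psi$, and eq. (13) gives $\kappa\simeq\gamma/[\omega^2(2F^2+1)]$. This equals $D\gamma/(2\omega^4D_e)$, as eq. (21) requires.

## 6. Dynamic information coding efficiency

### 6.1 Fixed repulsive coupling

Fix $C<0$, an arbitrary input $H$, and $t>0$. At $D=0$ the equation $\partial_su+\mathcal A_su=0$ can also be solved forward in time. Let $U_a(s)$ be the solution starting from $U_a$, and define with the noiseless density

$$
y_a(t)=\int_0^t\langle U_a(s)'\rangle_s\,ds,\qquad
S_{ab}(t)=S_{ab}+\int_0^t\langle U_a(s)'\,U_b(s)'\rangle_s\,ds .
$$

We show that

$$
j_1(t)=\frac{y(t)^{\mathsf T}S(t)^{-1}y(t)}{2D}+O(1),\qquad j_0(t)=O(1).
\tag{22}
$$

Replace $\Sigma(u_0)$ in $\Sigma_t$ by $\tilde\Sigma(u_0)$, at a relative cost $O(D)$, and call the result $\tilde\Sigma_t$. The form $K_t=\tilde\Sigma_t-\mathrm{Var}_t$ is initially smooth, and it satisfies

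$$
\partial_tK_t(u,w)=\mathcal M_tK_t(u,w)+\langle u'\rangle_t\mathrm{Cov}_t(g,w)+\langle w'\rangle_t\mathrm{Cov}_t(g,u).
$$

This is a linear transport–diffusion equation with smooth data on a torus. On a fixed time interval its Sobolev estimates are uniform in $D\ge0$. Therefore $K_t$ differs from its noiseless value by $O(D)$. The same holds for $P_t$, for $\partial_HP_t$, and for backward solutions with smooth terminal data.

Label $u$ by the coordinates $(c,\sigma)$ of its noiseless backward image at time zero. This change of variables is bounded and has a bounded inverse. We then have $\tilde\Sigma_t(u)=\Sigma^{(0)}(\sigma)+O(D)\|u\|^2$.

If $\sigma=0$, the backward image at positive $D$ is $c_1U_1+c_2U_2+O(D|c|)$. Equation (14) then gives $\tilde\Sigma_t(u)=2D\,c^{\mathsf T}S(t)c+O(D^2|c|^2)$. So $\tilde\Sigma_t$ has the form in eq. (14), with $S(t)$ in place of $S$.

The inverse of this form has $cc$ block $[2DS(t)]^{-1}+O(1)$, and its other blocks are $O(1)$. Since $R_t(u)=c^{\mathsf T}y(t)+O(|\sigma|+D|c|)$, the first part of eq. (22) follows. The second holds because $P_t$ is bounded away from zero and $\partial_HP_t$ is bounded.

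The order $1/D$ is the largest possible at fixed time. Indeed, the Cauchy–Schwarz inequality in eq. (4) gives $j_1(t)\le t/2D$ for every coupling.

At $H=0$, which corresponds to the steepest point of a cosine tuning curve, everything is explicit. Equation (10) gives $S(t)=e^{-tM}Se^{-tM^{\mathsf T}}$ and $e^{tM}y(t)=(1-e^{tM})x$. Therefore

$$
\lim_{D\to0}\frac{j_1(t)}{j_1}
=\frac{[(1-e^{tM})x]^{\mathsf T}S^{-1}[(1-e^{tM})x]}{x^{\mathsf T}S^{-1}x}.
\tag{23}
$$

If $\gamma<\Omega$, then $e^{tM}=-e^{-\gamma t}$ at $t=\pi/\sqrt{\Omega^2-\gamma^2}$. At this time the information exceeds its stationary value by the factor $(1+e^{-\gamma t})^2$.

The ratio in eq. (23) never exceeds 4, because $e^{tM}Se^{tM^{\mathsf T}}\le S$ makes $e^{tM}$ a contraction in the norm defined by $S^{-1}$. The value 4 is approached as $\gamma\to0$. Larger gains in this setting need a nonzero input step.

### 6.2 Beats

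We finally keep $C/D$ and $h=H/D$ fixed, under the assumption of §3.3. Let $F$ refer to the state before the input, and put

$$
\eta=\frac{HF}{\omega},\qquad
\mu=-\Lambda+i\Bigl(\omega+\eta-\tfrac12C\rho\cos\alpha\Bigr).
$$

Uniformly in $p$ and on bounded intervals of $Dt$, we show that

$$
j_p(t)=\frac{\Lambda}{2\omega^4(\Lambda-p\gamma)}\,
\bigl|1-(1+i\eta t)\,e^{\mu t}\bigr|^2+O(D).
\tag{24}
$$

Let $P^H$ and $F^H=F+H+O(D^2)$ describe the stationary state at drive $A+H$. The function $n=(P_t-P^H)/D$ satisfies

$$
\partial_tn=-[(F^H+\sin\varphi)n]'+Dn''-\Bigl(\int gn\,d\varphi\Bigr)(P^H+Dn)' .
$$

In the variable $\psi$, the right-hand side is a rigid rotation plus $D$ times a uniformly parabolic operator. The nonlinear term is $O(D^2)$. Rotation preserves Sobolev norms, so energy estimates bound $n$ and $\partial_hn$ while $Dt$ is bounded.

We average over the rotation. The off-diagonal Fourier elements of order $D$ are removed by a correction of size $O(D)$, obtained by dividing them by $i(k-l)\omega$. This leaves a residual $O(D^2)$ in every Sobolev norm. The same energy estimates bound the resulting error, and its $h$ derivative, by $O(D)$.

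Put $n_k=\int e_kn\,d\varphi$. Initially $n_{\pm1}=h/2\omega^2+O(D)$, and the other harmonics are $O(D)$. The diagonal element for $k=1$ is that of §3.3 plus the shift $i\eta$, so its value including the rotation is $\mu$. Hence $n_1=he^{\mu t}/2\omega^2+O(D)$. From $\partial_HP_t=\partial_HP^H+\partial_hn$ we obtain

$$
R_t(e_1)=-\frac{1-(1+i\eta t)e^{\mu t}}{2\omega^2}+O(D).
$$

The response in the harmonics $|k|\ge2$ has norm $O(D)$.

The covariance does not change at leading order. Since $g=O(D)$ and $P_s-P^H=O(D)$, the operator $\mathcal A_s$ differs from the stationary operator at drive $A+H$ by $O(D^2)\|u'\|$ when applied to $u$. Let $\tilde\Sigma^H$ be the form of §3.3 at that drive. Equation (15) gives

$$
\frac{d}{ds}\tilde\Sigma^H(u_s)=2D[1+O(D)]\langle u_s'^{\,2}\rangle_s .
$$

Also, $\Sigma=[1+O(D)]\tilde\Sigma^H$. Integrating from $0$ to $t$ shows that $\Sigma_t$ is again given by eq. (16). Substitution in eq. (17) proves eq. (24).

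Equation (24) makes the beat mechanism proposed in ref. 3 quantitative. The phase $\eta t$ is proportional to $H(\theta)t$, which produces a wavy dependence on the stimulus. The fast oscillation in time has the upper envelope

$$
\frac{j_p(t)}{j_p}=\Bigl(1+e^{-\Lambda t}\sqrt{1+\eta^2t^2}\Bigr)^2 .
$$

For $|\eta|\gg\Lambda$, the peak occurs at $t\simeq1/\Lambda$, with a gain $(\eta/\mathrm e\Lambda)^2$ that can be arbitrarily large. Its height is

$$
j_p^{\rm peak}\simeq\frac{\eta^2}{2\mathrm e^2\omega^4\,\Lambda(\Lambda-p\gamma)} .
\tag{25}
$$

As attraction brings the system toward the threshold, the one-body peak grows as $\Lambda^{-2}$. The peak for the whole population grows only as $(D_e\Lambda)^{-1}$.

Combining eqs. (21) and (25) gives

$$
j_1\,j_1^{\rm peak}\simeq\frac{\eta^2}{4\mathrm e^2\omega^8D_e^2},
$$

which is independent of the coupling. In this regime, any factor gained in the transient peak by changing $C$ is lost in the stationary state.

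## 7. Summary

We calculated the Fisher information in a snapshot of globally coupled phase oscillators, including their finite-size correlations. Equation (18) extends the stationary formula of ref. 3 to every observed fraction. With repulsive coupling, the whole population carries an information of order $N/D$, compared with order $N$ in the one-body theory. Weak attractive coupling reduces the stationary information. The transient increase survives the correlations, and eqs. (22)–(25) give its form and size.

The results have a definite range. We took $N\to\infty$ before the long-time limit, so rare escapes from the asynchronous state at finite $N$ are not addressed. For attractive coupling of fixed strength, eq. (17) holds at finite times, but we have not evaluated it in closed form. The $1/D$ law also relies on identical oscillators and an almost complete readout. Its fate under heterogeneity must be understood before it can be applied to real neural circuits.

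## References

1. D. Golomb, D. Hansel, B. Shraiman and H. Sompolinsky: Phys. Rev. A **45** (1992) 3516.
2. H. S. Seung and H. Sompolinsky: Proc. Natl. Acad. Sci. USA **90** (1993) 10749.
3. H. Nakao: *Population Coding by Globally Coupled Phase Oscillators*, arXiv:cond-mat/0308098.
4. L. F. Abbott and P. Dayan: Neural Comput. **11** (1999) 91; H. Sompolinsky, H. Yoon, K. Kang and M. Shamir: Phys. Rev. E **64** (2001) 051904.
5. D. J. Mar, C. C. Chow, W. Gerstner, R. W. Adams and J. J. Collins: Proc. Natl. Acad. Sci. USA **96** (1999) 10450.
6. M. Spiridon and W. Gerstner: Network **10** (1999) 257.
7. T. Toyoizumi, K. Aihara and S. Amari: Phys. Rev. Lett. **97** (2006) 098102.
8. L. Della Maestra and M. Hoffmann: arXiv:2205.05932.
9. P. Wang, Y.-X. Zhang, H.-T. Ding and L.-C. Kwek: arXiv:2610.15364.
10. A. Pikovsky and S. Ruffo: Phys. Rev. E **59** (1999) 1633; E. J. Hildebrand, M. A. Buice and C. C. Chow: Phys. Rev. Lett. **98** (2007) 054101.
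11. O. E. Omel'chenko and G. A. Gottwald: arXiv:2511.03700; M. Sarkar and Y. Y. Yamaguchi: arXiv:2609.28834.
12. S. Watanabe and S. H. Strogatz: Physica D **74** (1994) 197.
13. T. Shiga and H. Tanaka: Z. Wahrsch. Verw. Gebiete **69** (1985) 439.
14. M. Duerinckx and P.-E. Jabin: arXiv:2612.40996.
15. A.-S. Sznitman: *Topics in Propagation of Chaos*, Lecture Notes in Mathematics **1464** (Springer, 1991) p. 165.
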